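\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\CHur}{CHur}\DeclareMathOperator{\disc}{disc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
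\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Quartic Hecke reciprocity and class groups of Kummer extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, we compute the moments of the $\ell$-class groups of the pure fields $\F_q(t)(\sqrt[p]{n})$, including $\ell=2$. Here $n$ is squarefree or prime, and $q$ is a fixed primitive root modulo $p$, large in terms of the moment. We do the same for a Hecke ramified family with the same Galois group. This confirms, in these families, the dichotomy that Shnidman and Siad predict for every moment of the $2$-torsion.

Beyond $2$-torsion, the answer contradicts the function field analogue of the Siad--Venkatesh heuristic: the moments count Hermitian forms valued in the roots of unity of the resolvent field. Over number fields, we prove that these forms give rise to a quartic analogue of Hecke reciprocity. We propose a corrected heuristic, which accounts for a discrepancy in the existing data for pure cubic extensions of $\Q(\sqrt3)$.
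\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Cohen--Lenstra--Martinet heuristics \cite{CM} need a correction at $\ell=2$, since every number field contains $\mu_2$ \cite{Malle,SW}. Shnidman and Siad \cite{SS} found that odd degree extensions $F/K$ with a fixed resolvent field can need a second one. They call $F/K$ \emph{Hecke unramified} if the ideal $\mathrm{Disc}_{F/K}\mathrm{Diff}_{F/K}^{-1}$ is a square. For an absolutely irreducible Galois group, relative unit rank $u$, and a finite $\F_2$-vector space $V$, they predict
\begin{equation}\label{eq:SS}
\mathbb E\,|\Surj(\Cl_{F/K},V)|=
\begin{cases}|\wedge^2V|/|V|^{u-1}&\text{in Hecke unramified families,}\\
|\wedge^2V|/|V|^{u}&\text{in Hecke ramified families.}\end{cases}
\end{equation}
They prove the case $V=\Z/2\Z$ for the fields $\Q(\sqrt[3]n)$. They also record a finer prediction of Siad and Venkatesh \cite[(1.7)]{SS}. It concerns families with a spin structure, such as Hecke unramified pure fields, and any finite abelian $2$-group $A$:
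\begin{equation}\label{eq:SV}
\mathbb E\,|\Surj(\Cl_{F/K},A)|=\frac{|A[2]|\cdot|\Hom(\wedge^2A,\mu(K))|}{|A|^u}.
\end{equation}

Our first two results compute all of these moments in two families over $K=\F_q(t)$. Fix an odd prime $p$, a prime $\ell\ne p$, and a finite abelian $\ell$-group $A=\bigoplus_i\Z/a_i\Z$. Let $q$ be a prime power that is prime to $2\ell$ and is a primitive root modulo $p$, and put $Q=q^{(p-1)/2}$. For a function field, $\Cl_F$ denotes the group of divisor classes of degree zero, which corresponds to $u=0$.

\begin{theorem}\label{thm:K}
Let $F_n=\F_q(t)(\sqrt[p]n)$, and let $S_d$ be the set of monic squarefree $n\in\F_q[t]$ of degree $d$. If $q$ exceeds a constant depending on $p$ and $A$, then
\[
\lim_{d\to\infty}\frac1{|S_d|}\sum_{n\in S_d}|\Surj(\Cl_{F_n},A)|
=\prod_i\gcd(a_i,Q+1)\prod_{i<j}\gcd(a_i,a_j,Q^2-1).
\]
The same holds with $S_d$ replaced by the set of monic irreducible polynomials of degree $d$.
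\end{theorem}

These fields are Hecke unramified. Like $\Q(\sqrt[p]n)$, they have Galois group $\F_p\rtimes\F_p^\times$. The next family has the same Galois group and also has a fixed resolvent field, but it is Hecke ramified at $t=0$.

\begin{theorem}\label{thm:D}
Put $s=\sqrt t$. Let $S_d'$ be the set of monic $n\in\F_q[s]$ of degree $d$ with $n(s)n(-s)$ squarefree. Let $F'_n$ be the subfield of $\F_q(s,y)$, where $y^p=n(s)/n(-s)$, fixed by $(s,y)\mapsto(-s,1/y)$. If $q$ exceeds a constant depending on $p$ and $A$, then
\[
\lim_{d\to\infty}\frac1{|S'_d|}\sum_{n\in S'_d}|\Surj(\Cl_{F'_n},A)|
=\prod_{i<j}\gcd(a_i,a_j,Q-1).
\]
\end{theorem}

For $A=V$ the two limits are $|V||\wedge^2V|$ and $|\wedge^2V|$. This is \eqref{eq:SS}, for every $V$ and in every odd prime degree. By contrast, \eqref{eq:SV} fails in Theorem \ref{thm:K}, for instance when $A=(\Z/8\Z)^2$ and $q\not\equiv1\pmod 8$. The cause is that the resolvent field has more roots of unity than the base field. This can happen over number fields too, and there it produces a reciprocity law.

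\subsection{Quartic Hecke reciprocity}

Let $K$ be a number field. Let $\Gamma$ be a group of order $p$ on which $\Gal_K$ acts through a surjection onto $\F_p^\times$. This action cuts out the \emph{resolvent field} $R$. Let $c\in\Gal(R/K)$ be the involution, and $R^+$ its fixed field. A \emph{$\Gamma$-extension} is a degree $p$ field $F/K$ whose set of embeddings is a $\Gamma$-torsor. For $\Gamma=\mu_p$ these are the pure fields.

\begin{definition}
A finite place $v$ of $K$ is \emph{exceptional} for $F$ if its ramification index in $R$ is even and $F\otimes_KK_v$ is not a field.
\end{definition}

A quadratic character $\chi$ of $\Cl_{F/K}$ cuts out an unramified extension $F(\sqrt\alpha)$, and $(\alpha)=\mathfrak a_\chi^2$. The ideal class of $\mathfrak a_\chi$ depends only on $\chi$.

\begin{theorem}[Quartic Hecke reciprocity]\label{thm:quartic}
Suppose $R=R^+(\sqrt{-1})$, and let $F/K$ be a $\Gamma$-extension. If a quadratic character $\chi$ of $\Cl_{F/K}$ is trivial on the primes above the exceptional places, then $\chi(\mathfrak a_\chi)=1$.
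\end{theorem}

\begin{corollary}\label{cor:even}
Suppose moreover that $K$ has odd class number, that the primes above the exceptional places are squares in $\Cl_F$, and that no everywhere unramified quadratic extension of $F$ is generated by the square root of a unit. Then $\Z/2\Z$ occurs an even number of times as a summand of $\Cl_F[2^\infty]$.
\end{corollary}

For example, the cubic field defined by $x^3+nx^2+9x+n$ with $n=5+4^j$ and $j\ge2$ never has class number $2$ modulo $4$ (Example \ref{ex:family}).

Theorem \ref{thm:quartic} applies to every $\chi$ when $F$ is a pure cubic extension of $K=\Q(\sqrt3)$, since $R=\Q(\zeta_{12})=K(\sqrt{-1})$ is unramified over $K$ at all finite places.

\subsection{Methods}

All three theorems come from the group of Hermitian forms
\begin{equation}\label{eq:B}
\cB(A)=\{B\colon A\times A\to\mu(R)\text{ bilinear}:\ c(B(x,y))=B(y,x)^{-1}\}.
\end{equation}
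Each $B$ defines a Heisenberg group with a Galois action, and so attaches a Brauer class over $K$ to every $A$-valued character of $\Gal_F$. To prove Theorem \ref{thm:quartic}, we apply reciprocity in the Brauer group to a possibly \emph{ramified} quartic character whose square is $\chi$.

Over $\F_q(t)$, the surjections $\Cl_F\to A$ are the $\F_q$-points of a cover of the space of polynomials $n$. We show that the Weil pairing is a complete invariant for the components of this cover. In the Hecke ramified family, the fixed branch point at $t=0$ gives extra braids, which merge components. A theorem of Landesman and Levy \cite{LL} then shows that each component defined over $\F_q$ contributes $1$ to the limit.

\subsection{Heuristics for $\Gamma$-extensions}

For families without exceptional places, we propose replacing the numerator of \eqref{eq:SV} by $|\cB(A)|$; the general statement is Conjecture \ref{conj}. For pure cubic extensions of $\Q(\sqrt3)$, this raises the predicted $\Z/4\Z$-moment from $1/8$ to $1/4$, and the $(\Z/4\Z)^2$-moment from $1/32$ to $1/4$. The values observed in \cite[\S A.8]{SS} are about $0.24$ and $0.20$.

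We do not prove any new moment over a number field. There our theorems are algebraic, and Conjecture \ref{conj} remains a conjecture.

\subsection{Previous work}

Counting class group moments on Hurwitz spaces is the method of Ellenberg--Venkatesh--Westerland \cite{EVW}. Kim \cite{Kim} applies it to cyclic covers when $\ell$ is odd. The Weil pairing invariant and the map $\chi\mapsto[\mathfrak a_\chi]$ are studied by Lipnowski--Sawin--Tsimerman \cite{LST}. Our handling of braids starts from the Conway--Parker argument \cite{FV,Wood}.

Ellenberg--Shusterman \cite{ES} count regular Galois extensions with prime conductor. Our passage to irreducible $n$ is modelled on their use of convolution and on the use of several copies of a rack in \cite{LL}.

Santens \cite{San} proves Malle's conjecture for tame groups and large $q$, with the constant of Loughran--Santens \cite{LS}. It may be possible to recover our squarefree averages from that work after computing the relevant Brauer groups. General class group predictions in this framework are announced in \cite{LS}.

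Proving that a pairing is alternating by means of a theta group is an idea familiar from the Cassels--Tate pairing; see \cite{PR,MS}.

\subsection{Notation}
\begin{itemize}
\item For number fields, $\Cl_{F/K}$ is the cokernel of $\Cl_K\to\Cl_F$.
\item For a set $\Omega$ with $p$ elements, $N_A\subset A^\Omega$ is the group of functions with sum zero. Thus $A^\Omega=N_A\oplus A$.
\item For $x\in A$ and $a\in\Omega$, we write $x_a$ for the function that equals $x$ at $a$ and $0$ elsewhere.
\end{itemize}

\section{Hermitian forms and quadratic refinements}\label{sec:forms}

Let $K$ be a global field of characteristic prime to $2p\ell$. Define $\Gamma$, $R$, $c$ and $\cB(A)$ as above, writing $\Gamma$ additively. Let $\Omega$ be a $\Gamma$-torsor over $K$.

\begin{lemma}\label{lem:forms}
The $\Gamma$-invariant alternating pairings $\omega\colon N_A\times N_A\to\mu_{\ell^\infty}$ correspond to families $(B_g)_{0\ne g\in\Gamma}$ of bilinear forms on $A$ satisfying $B_{-g}(x,y)=B_g(y,x)^{-1}$. The Galois equivariant pairings form a group isomorphic to $\cB(A)$.
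\end{lemma}
\begin{proof}
Pull $\omega$ back along the projection $A^\Omega\to N_A$, and put $B_{b-a}(x,y)=\omega(x_a,y_b)$. A $\Gamma$-invariant pairing on $A^\Omega$ is such a pullback exactly when $\prod_{g\in\Gamma}B_g=1$. This condition determines $B_0$ from the other $B_g$, and the resulting $B_0$ is alternating.

Equivariance means that $B_{\sigma g}=\sigma\circ B_g$ for all $\sigma\in\Gal_K$. Fix $g_0\neq0$. The group $\Gal(R/K)$ acts simply transitively on $\Gamma\setminus\{0\}$, and $cg_0=-g_0$. So an equivariant family amounts to a single form $B=B_{g_0}\in\cB(A)$.
\end{proof}

Let $\mu=\mu(R)[\ell^\infty]$. For $B\in\cB(A)$, let $\cH_B$ be generated by a central subgroup $\mu$ and one copy $\{\tilde x_a:x\in A\}$ of $A$ for each $a\in\Omega$, subject to
\[
[\tilde x_a,\tilde y_b]=B_{b-a}(x,y)\qquad(a\ne b).
\]
After ordering $\Omega$, one constructs this group from a bilinear $2$-cocycle. Hence it is a central extension
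\[
1\to\mu\to\cH_B\to A^\Omega\to0.
\]
The rule $\sigma(\tilde x_a)=\tilde x_{\sigma a}$, together with the usual action on $\mu$, respects the relations. So $\Gal_K$ acts on the extension. For $k=K$ or $K_v$, we obtain a connecting map
\[
q_B\colon H^1(k,A^\Omega)\to H^2(k,\mu)\to\Br(k).
\]
It is a quadratic refinement \cite[\S2]{PR}:
\begin{equation}\label{eq:polar}
q_B(\xi+\eta)=q_B(\xi)+q_B(\eta)\pm\xi\cup\eta,
\end{equation}
where the cup product is taken with respect to the commutator pairing.

Now let $\Omega$ be the set of embeddings of a $\Gamma$-extension $F$. By Shapiro's lemma, $H^1(K,A^\Omega)=\Hom(\Gal_F,A)$. The summand $H^1(K,N_A)$ consists of the characters that, viewed as id\`ele class characters, vanish on the id\`eles of $K$. A class is trivial on the inertia group $I_v$ if and only if the character is unramified at every $w\mid v$. In that case we call it \emph{unramified} at $v$.

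\begin{lemma}\label{lem:local}
If the finite place $v$ is not exceptional, then $q_B$ vanishes on the unramified classes in $H^1(K_v,N_A)$.
\end{lemma}
\begin{proof}
Suppose that $F\otimes K_v$ is a field. Its ramification index divides $p$, so an unramified $A$-valued character that vanishes on $K_v^\times$ is zero.

Otherwise $I_v$ has odd image in $\Gal(FR/K)$, through which the action on $\cH_B$ factors. Suppose first that $\ell$ does not divide the order of this image, as is automatic for $\ell=2$. Then $\cH_B^{I_v}\to(A^\Omega)^{I_v}$ is surjective. An unramified class is inflated from a cocycle of $\widehat\Z$ in $(A^\Omega)^{I_v}$. We can lift that cocycle to $\cH_B^{I_v}$ by lifting its value at Frobenius, so $q_B$ vanishes.

For odd $\ell$, the automorphism $\tilde x_a\mapsto\tilde x_a^{-1}$ shows that $q_B(-\xi)=q_B(\xi)$. Thus $2q_B(\xi)=\pm\xi\cup\xi$. This vanishes for unramified $\xi$, because $\widehat\Z$ has cohomological dimension $1$.
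\end{proof}

\section{Quartic Hecke reciprocity}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
Take $A=\Z/4\Z$ and $B(x,y)=i^{xy}$, where $i=\sqrt{-1}$. This form lies in $\cB(A)$ because $c(i)=i^{-1}$. Write $N_4=N_A$ and $N_2=N_{\Z/2\Z}$, so that there is an exact sequence
\[
0\to N_2\xrightarrow{\ \iota\ }N_4\to N_2\to0.
\]
We need two facts. First, the elements $\tilde2_a\in\cH_B$ commute, have order $2$, and are permuted by $\Gal_K$. So the extension splits equivariantly over $\iota(N_2)$, and $q_B\circ\iota=0$. Second, for $x\in N_4$ and $y\in N_2$, the commutator of $x$ and $\iota y$ is
\begin{equation}\label{eq:comm}
(-1)^{\sum_{a\ne b}x(a)y(b)}=(-1)^{\sum_ax(a)y(a)}.
\end{equation}

View $\chi$ as a class in $H^1(K,N_2)$. For each finite $v$, choose an unramified lift $\xi_v\in H^1(K_v,N_4)$ of $\chi_v$. At exceptional and archimedean places we have $\chi_v=0$, and there we take $\xi_v=0$. By Lemma \ref{lem:local}, $q_B(\xi_v)=0$ for all $v$.

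The obstruction to lifting $\chi$ globally lies in $H^2(F,\Z/2\Z)=\Br(F)[2]$. It is locally trivial, hence trivial. Projecting a lift to the summand $N_4$ gives $\tilde\chi\in H^1(K,N_4)$ above $\chi$. Write
\[
\tilde\chi_v=\xi_v+\iota(\eta_v),\qquad\eta_v\in H^1(K_v,N_2).
\]
We regard the components of these classes at $w\mid v$ as characters of $F_w^\times$ with values in $\langle i\rangle$. By \eqref{eq:polar} and the two facts above,
\[
\inv_vq_B(\tilde\chi_v)=\inv_v(\xi_v\cup\iota\eta_v)=\sum_{w\mid v}\inv_w(\chi_w\cup\eta_w).
\]
Since $\chi$ is the Kummer class of $\alpha$, the term at $w$ is the Hilbert symbol $\eta_w(\alpha)$, written additively. The invariants of $q_B(\tilde\chi)\in\Br(K)$ sum to zero, so $\prod_w\eta_w(\alpha)=1$. Artin reciprocity gives $\prod_w\tilde\chi_w(\alpha)=1$. Therefore, with $\pi_w$ a uniformizer at $w$,
\[
1=\prod_w\xi_w(\alpha)=\prod_{w\nmid\infty}\xi_w(\pi_w)^{2w(\mathfrak a_\chi)}=\chi(\mathfrak a_\chi).\qedhere
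\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:even}]
We have $\Cl_{F/K}[2^\infty]=\Cl_F[2^\infty]$. By the hypothesis on units, the map $\chi\mapsto[\mathfrak a_\chi]$ from $\Hom(\Cl_F,\pm1)$ to $\Cl_F[2]$ is injective, hence bijective. By Theorem \ref{thm:quartic}, it turns the evaluation pairing between these two groups into an alternating form. So that pairing has even rank. Its rank is the number of summands $\Z/2\Z$.
\end{proof}

\begin{example}\label{ex:family}
Let $k\ge4$ be even, let $n=5+2^k$, and put
\[
f=x^3+nx^2+9x+n=(x+1)(x^2+4x+5)+2^k(x^2+1).
\]
An integer root $x$ would satisfy $x^2+1\mid f(i)f(-i)=64$, and $0,\pm1$ are not roots. So a root $\theta$ generates a cubic field $F$. Since $\disc f=-4(n^2-27)^2$, we have $R=\Q(i)$, and only $2$ can be exceptional.

By Hensel's lemma, $f$ has a root in $\Q_2(i)$ congruent to $-2+i$ modulo $2^{k+1}$. Thus $(2)=\mathfrak p^2\mathfrak q$, with $F_{\mathfrak p}=\Q_2(i)$. In this completion, $\theta+1$ and $\beta=(\theta^2+1)/2$ equal $-1+i$ and $2-2i$, up to squares of units. Their norms to $\Q$ are $-2^{k+1}$ and $8$, so
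\[
(\theta+1)=\mathfrak p\mathfrak q^k,\qquad(\beta)=\mathfrak p^3.
\]
It follows that $\mathfrak p$ and $\mathfrak q$ are squares in $\Cl_F$, and that $\varepsilon=2^{-3k}(\theta+1)^3\beta^{2k-1}$ is a unit.

The square class of $\varepsilon$ in $F_{\mathfrak p}$ is that of $(-1+i)(2-2i)=4i$, which is nontrivial. So $-1$ and $\varepsilon$ generate the units modulo squares. The prime $\mathfrak p$ splits in every unramified quadratic extension of $F$, but it does not split in $F(\sqrt{\pm\varepsilon})$. Finally, $F(\sqrt{-1})$ ramifies at the real place. Corollary \ref{cor:even} therefore applies, and $|\Cl_F|\not\equiv2\pmod4$.
\end{example}

\section{The Weil pairing in families of curves}\label{sec:weil}

We treat Theorems \ref{thm:K} and \ref{thm:D} together, calling them the Kummer case (K) and the dihedral case (D). Let $U\subset\mathbb A^d$, over $\Z[1/2p\ell]$, be the space of monic $n$ of degree $d$ such that $n$, respectively $n(s)n(-s)$, is squarefree. Throughout, $d$ is large in terms of $p$ and $A$.

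\subsection{Tate modules}

Let $C_n$ be the smooth projective curve with function field $F_n$, respectively $F_n'$. In case (K), put $\tilde C_n=C_n$ and $G_0=\mu_p$. In case (D), let $\tilde C_n$ be the curve $y^p=n(s)/n(-s)$, let $\tau(s,y)=(-s,1/y)$, and put $G_0=\mu_p\rtimes\langle\tau\rangle$.

Geometrically, $\tilde C_n$ is a $G_0$-cover of the $t$-line. It has $d$ finite branch points with inertia group $\mu_p$. In case (D), it also has inertia of order $2$ at $0$ and $\infty$. By Riemann--Hurwitz, $C_n$ has genus at least $(p-1)(d-2)/2$ and at most $pd/2$.

Let $T$ and $\tilde T$ be the $\ell$-adic Tate modules of the Jacobians of $C_n$ and $\tilde C_n$. Since $\tilde C_n/\mu_p$ has genus zero, $\tilde T$ is a module over
\[
\tilde\OO=\Z_\ell[\mu_p]\Big/\Big(\sum_{g\in\mu_p}[g]\Big).
\]
It is free, since it is torsion-free and the elements of $\mu_p$ have rational traces. In case (K), put $\OO=\tilde\OO$.

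In case (D), put $\OO=\tilde\OO^\tau$. The extension $\tilde\OO/\OO$ is \'etale and $\tau$ acts semilinearly, so $\tilde T$ is free over $\Z_\ell[\tau]$. The map $\tilde T\to T$ is onto because $\tilde C_n\to C_n$ is a ramified double cover. Hence $T$ is the module of coinvariants $\tilde T_\tau$.

In both cases, $T$ is free over $\OO$ of rank at least $d-2$, and Galois descent gives
\begin{equation}\label{eq:descent}
\Hom(\tilde T,\F_\ell)=\tilde\OO\otimes_\OO\Hom(T,\F_\ell).
\end{equation}

Put $L=\Hom(\OO,A)$. The trace form identifies $L$ with $\OO\otimes A$. In case (K), $L$ is $N_A$ for $\Omega=\mu_p$. A homomorphism $\varphi\colon T\to A$ is equivalent to the $\OO$-linear map $\Phi\colon T\to L$ given by $\Phi(x)(a)=\varphi(ax)$. We call $\varphi$ \emph{primitive} if $\Phi$ is onto. The primitive elements of $H^1(C_n,A)=\Hom(T,A)$ form a finite \'etale cover $X\to U$.

\begin{lemma}\label{lem:points}
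For $n\in U(\F_q)$, the number of $\F_q$-points of $X$ above $n$ is $|\Surj(\Cl_{\F_q(C_n)},A)|$.
\end{lemma}
\begin{proof}
The $\ell$-part of the class group is $T/(\mathrm{Frob}-1)T$. So we must show that a Frobenius invariant $\varphi$ is primitive if and only if it is onto. Since $q$ is a primitive root, Frobenius generates the Galois group of the \'etale algebra $\OO/\Z_\ell$. The submodule $\Phi(T)$ is stable under Frobenius, so by descent it equals $\Hom(\OO,A')$ for a subgroup $A'\subset A$. Evaluating at $1$ gives $A'=\varphi(T)$.
\end{proof}

\subsection{An invariant of components}

In case (K), the inverse of the Weil pairing is a $\mu_p$-invariant element $\Theta\in(\wedge^2T)(-1)$. Put $\cW=(\wedge^2L)^{\mu_p}(-1)$.

In case (D), $\OO$ acts by self-adjoint endomorphisms. So the Weil pairing is the trace of a perfect alternating $\OO$-bilinear pairing. Its inverse is an element $\Theta\in(\wedge_\OO^2T)(-1)$. Put $\cW=(\wedge^2_\OO L)(-1)$.

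In either case, $\varphi\mapsto\Phi(\Theta)$ is a locally constant, Galois equivariant map from $X$ to $\cW$.

\begin{lemma}\label{lem:onto}
This map is onto on every geometric fiber of $X\to U$.
\end{lemma}
\begin{proof}
A perfect alternating lattice over $\OO$ is a sum of hyperbolic planes. In case (K), the pairing comes instead from a unimodular Hermitian form for an \'etale quadratic algebra, and such forms are classified by their rank. So in both cases $T$ has an orthogonal summand $P\oplus P'$, where $P$ and $P'$ are dual isotropic free $\OO$-modules of large rank.

Let $\Phi$ vanish on the orthogonal complement and map $P$ onto $L$. The restriction $\Phi|_{P'}$ can be any element of $(P\otimes L)^{\mu_p}(-1)$ in case (K), and of $(P\otimes_\OO L)(-1)$ in case (D). Up to sign, $\Phi(\Theta)$ is the image of this element in $\cW$. Both groups surject onto $\cW$, since taking $\mu_p$-invariants is exact.
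\end{proof}

\begin{lemma}\label{lem:fixed}
The number of elements of $\cW$ fixed by Frobenius is the right side of Theorem \ref{thm:K} in case (K), and of Theorem \ref{thm:D} in case (D).
\end{lemma}
\begin{proof}
In case (K), we count the fixed elements of the dual group. By Lemma \ref{lem:forms}, there are $|\cB(A)|$ of them. Here $\mu(R)=\F_{Q^2}^\times$ and $c(\zeta)=\zeta^Q$. On the standard generators $e_i$ of $A$, the values $B(e_i,e_i)$ are killed by $Q+1$, the values $B(e_i,e_j)$ with $i<j$ are subject only to bilinearity, and these determine the rest.

In case (D), $\cW=\OO\otimes(\wedge^2A)(-1)$. Frobenius cyclically permutes the basis of $\OO$ formed by the $(p-1)/2$ elements $[g]+[g^{-1}]$ with $g\neq1$. So the fixed subgroup is isomorphic to $(\wedge^2A)[Q-1]$.
\end{proof}

\section{Braid orbits}\label{sec:braid}

In this section we work over $\C$, and prove the following.

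\begin{proposition}\label{prop:components}
The fibers of $X(\C)\to\cW$ are connected.
\end{proposition}

By Lemma \ref{lem:onto}, it suffices to show that $X(\C)$ has at most $|\cW|$ components.

\subsection{Hurwitz spaces}

The group $G_0$ acts on $\Omega=\mu_p$ by translations and, in case (D), by inversion. Put
\[
N=N_A,\qquad G=N\rtimes G_0,\qquad G'=N\rtimes\mu_p.
\]
Let $\pi$ be the fundamental group of the complement of the branch points, and let $\rho_n\colon\pi\to G_0$ be the monodromy of $\tilde C_n$.

\begin{lemma}\label{lem:dictionary}
The points of $X(\C)$ above $n$ correspond to the $N$-conjugacy classes of surjections $\pi\to G$ that lift $\rho_n$ and send each inertia generator to an $N$-conjugate of its image in $G_0$.
\end{lemma}
\begin{proof}
By Shapiro's lemma, $H^1(C_n,A)$ is the group of classes in $H^1(\pi,A^\Omega)$ that vanish on all inertia subgroups. The constant summand $A$ contributes $H^1(\mathbb P^1,A)=0$. So $H^1(C_n,A)$ classifies all lifts with the stated inertia.

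A lift is onto if and only if its restriction $\tilde T\to N$ to $\ker\rho_n$ is onto. By Nakayama's lemma, this means that the characters $\lambda\circ\varphi$, for $\lambda$ in a basis of $\Hom(A,\F_\ell)$, are linearly independent over $\tilde\OO/\ell$ in $\Hom(\tilde T,\F_\ell)$. By \eqref{eq:descent}, this is equivalent to their independence over $\OO/\ell$ in $\Hom(T,\F_\ell)$, that is, to primitivity.
\end{proof}

Let $\gamma\in\mu_p$ be the monodromy around a zero of $n$, and let $\mathfrak c_1$ be its conjugacy class in $G$. This is $N\gamma$ in case (K), and $N\gamma\cup N\gamma^{-1}$ in case (D). In case (D), let $\mathfrak c_2$ be the class of $\tau$; it is a single $G'$-orbit.

We describe the surjections of Lemma \ref{lem:dictionary} by their tuples of monodromies at the finite branch points. Such a tuple generates $G$ and has $d$ entries in $\mathfrak c_1$, together with one entry in $\mathfrak c_2$ in case (D). After conjugation, its product is $\gamma^d$, respectively $\tau$. The braid group acts by moves $(x,y)\mapsto(y,y^{-1}xy)$, and tuples in the same orbit give points on the same component of $X(\C)$. We must therefore bound the number of orbits with this product.

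Call $p$ consecutive equal entries from $\mathfrak c_1$ a \emph{block}.

\begin{lemma}\label{lem:blocks}
Suppose that a tuple has all but at most one entry in $\mathfrak c_1$, and generates the group $G_1$. Its orbit contains a tuple consisting of blocks together with at most $p|\mathfrak c_1|+1$ further entries, which generate $G_1$. Without changing the other entries, a block can be moved to any position, and can be conjugated by any element of $G_1$ using a pure braid.
\end{lemma}
\begin{proof}
If a value occurs $p+1$ times, move those entries to the end without changing them, and set aside $p$ of them as a block. The remaining entries still generate $G_1$. Now repeat. A block has product $1$, so it can pass an entry $x$ without changing $x$. Depending on the direction of the crossing, the block is either unchanged or conjugated by $x^{\pm1}$.
\end{proof}

Let $\cU$ be the group generated by symbols $[g]$, for $g\in\mathfrak c_1$, with relations $[g][h][g]^{-1}=[ghg^{-1}]$. It is a central extension of $G'$. Its abelianization is $\Z$ or $\Z^2$, and records the number of entries in each $G'$-conjugacy class. We use the Conway--Parker theorem in the following form \cite[Theorem 3.1]{Wood}.

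\begin{quote}\emph{Two tuples in $\mathfrak c_1^d$ that generate $G'$, have sufficiently many entries in each $G'$-class, and have the same product in $\cU$, lie in the same braid orbit.}\end{quote}

Let $\mathcal Z$ be the kernel of $[\cU,\cU]\to G'$. As for any central extension, $\mathcal Z$ is a quotient of $H_2(G',\Z)$. Since $p\nmid|N|$, we have $H_2(G',\Z)=(\wedge^2N)_{\mu_p}$. So taking commutators of lifts gives a surjection
\begin{equation}\label{eq:Z}
(\wedge^2N)_{\mu_p}\longrightarrow\mathcal Z.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:components} in case \textup{(K)}]
The product in $\cU$ lies in a fixed coset of $\mathcal Z$. So there are at most $|\mathcal Z|\le|\cW|$ orbits.
\end{proof}

\subsection{The effect of a Hecke prime}

\begin{proof}[Proof of Proposition \ref{prop:components} in case \textup{(D)}]
Fix an integer $d_+$ with $2d_+\equiv d\pmod p$ and $|d_+-d/2|\le p$. Call a tuple $(\tau,g_1,\dots,g_d)$ with product $\tau$ \emph{normal} if the $g_i$ generate $G'$ and exactly $d_+$ of them lie in $N\gamma$.

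For $h\in\mathfrak c_2$ and $g\in\mathfrak c_1$, a full twist gives the move
\begin{equation}\label{eq:move}
(h,g)\longmapsto(h',\,h'^{-1}gh'),\qquad h'=g^{-1}hg.
\end{equation}
By Lemma \ref{lem:blocks}, we can perform it with any prescribed $g$, at the cost of one block. A bounded number of such moves turns $h$ into $\tau$. The product of the $g_i$ is then $1$, so the number of them in $N\gamma$ is congruent to $d_+$ modulo $p$. By conjugating the remaining blocks, we can make the tuple normal. Thus every orbit contains a normal tuple.

For a normal tuple, the element $u=[g_1]\cdots[g_d]$ lies in a fixed coset of $\mathcal Z$ and determines the orbit. We claim that, within an orbit, we can multiply $u$ by the image under \eqref{eq:Z} of $x\wedge\tau x$, for any $x\in N$.

Let $\tau$ act on $\cU$ by $[g]\mapsto[\tau g\tau]$, and put $\widehat\cU=\cU\rtimes\langle\tau\rangle$. Keep track of a lift $\hat h\in\widehat\cU$ of $h$. Start with $\hat h=\tau$, and replace $\hat h$ by $[g]^{-1}\hat h[g]$ under the move \eqref{eq:move}. The product $\hat hu$ is preserved by this move and by all moves among the $g_i$.

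Choose a lift $\tilde x\in\cU$ of $x$, and put $\tilde y=\tilde x\,\tau(\tilde x)$. The elements $[g]^p[\tau g\tau]^p$ are central in $\widehat\cU$. Modulo them, $\tilde y$ is a product of a bounded number of generators $[g]$. Lemma \ref{lem:blocks}, applied to $(g_1,\dots,g_d)$ alone, supplies many blocks in each of $N\gamma$ and $N\gamma^{-1}$, with arbitrary values in those classes. We can therefore use \eqref{eq:move} to replace $\hat h$ by
\[
\tilde y^{-1}\tau\tilde y=\tau\cdot\bigl(\tau(\tilde x)\tilde x\bigr)^{-1}\bigl(\tilde x\,\tau(\tilde x)\bigr)=\tau z,
\]
where $z\in\mathcal Z$ is the commutator of $\tilde x$ and $\tau(\tilde x)$. Then $u$ is replaced by $z^{-1}u$, and the new tuple is again normal. This proves the claim.

It follows that the number of orbits is at most the order of $(\wedge^2N)_{\mu_p}/\langle x\wedge\tau x\rangle$. A character of this group is a family $(B_g)$ as in Lemma \ref{lem:forms}. Write $\Omega$ additively, and take $x$ to be the projection of $y_a$, with $a\neq0$. We find that $B_{-2a}(y,y)=1$. So the character is determined by $(p-1)/2$ alternating forms on $A$. Hence there are at most $|\wedge^2A|^{(p-1)/2}=|\cW|$ orbits.
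\end{proof}

For irreducible $n$ we need one more fact. Write $\mathrm B_d$ for the braid group and $\mathrm P_d$ for the pure braid group.

\begin{lemma}\label{lem:stabilizer}
In case \textup{(K)}, the stabilizer of a generating tuple surjects onto $\mathrm B_d/[\mathrm P_d,\mathrm P_d]$.
\end{lemma}
\begin{proof}
We may assume that the tuple begins with a block. If two entries are equal, then the stabilizer contains a half twist exchanging their strands: bring them together, twist, and undo the first step. By Lemma \ref{lem:blocks}, a pure braid makes the first entry equal to the $j$-th. So for every $j>1$, the stabilizer contains a half twist exchanging strands $1$ and $j$. These half twists generate $S_d$. The $S_d$-conjugates of their squares generate the abelianization of $\mathrm P_d$.
\end{proof}

\section{Moments of class groups}\label{sec:count}

\subsection{Stable homology}

A \emph{rack} is a set $\mathfrak c$ with permutations $f_x$, for $x\in\mathfrak c$, such that $f_{f_x(y)}=f_xf_yf_x^{-1}$. Its \emph{components} are the orbits of these permutations. A union of conjugacy classes is a rack under conjugation.

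Let $\mathfrak c$ have components $\mathfrak c_1,\dots,\mathfrak c_r$. The braid action on tuples that generate $\mathfrak c$ and have $d_j$ entries in $\mathfrak c_j$ defines a covering $\CHur^{\mathfrak c}_{d_1,\dots,d_r}$ of a configuration space of the plane. Write $\mathfrak c/\mathfrak c_1$ for the rack of orbits under the $f_x$ with $x\in\mathfrak c_1$.

\begin{theorem}[{Landesman--Levy \cite[\S1.4]{LL}}]\label{thm:LL}
For every finite rack $\mathfrak c$, there are constants $I$ and $J$ with the following property. Let $Z$ be a component of $\CHur^{\mathfrak c}_{d_1,\dots,d_r}$, and let $Z'$ be the component of $\CHur^{\mathfrak c/\mathfrak c_1}$ to which it maps. If $d_1>Ii+J$, then $H_i(Z,\Q)\to H_i(Z',\Q)$ is an isomorphism.
\end{theorem}

Call a finite covering \emph{stable} if it induces an isomorphism on $H_i(\,\cdot\,,\Q)$ for $i\le\delta d$. Here $\delta>0$ is a sufficiently small constant depending on $p$ and $A$. A finite covering is surjective on rational homology. So if a composite of finite coverings is stable, then so is each factor.

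Let $X_\vartheta$ denote the fiber of $X$ above $\vartheta\in\cW$.

\begin{lemma}\label{lem:stable}
The covering $X_\vartheta(\C)\to U(\C)$ is stable.
\end{lemma}
\begin{proof}
In case (K), take $\mathfrak c=\mathfrak c_1$. Then $\mathfrak c/\mathfrak c_1$ is a point, and $Z'=U(\C)$. By Lemma \ref{lem:dictionary} and Proposition \ref{prop:components}, there is a component $Z$ for which $Z\to Z'$ factors through a covering of $X_\vartheta(\C)$.

In case (D), take $\mathfrak c=\mathfrak c_1\cup\mathfrak c_2$ and $(d_1,d_2)=(d,1)$. Then $\mathfrak c/\mathfrak c_1=\{+,-,\tau\}$, where $\tau$ exchanges $+$ and $-$, and all other actions are trivial. So $Z'$ parameterizes configurations $(b;\{t_1,\dots,t_d\})$ together with a square root $s_j$ of each $t_j-b$. Setting $n=\prod(s-s_j)$ identifies $Z'$ with $\C\times U(\C)$. For a suitable component $Z$, the map $Z\to Z'$ factors through a covering of $\C\times X_\vartheta(\C)$.
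\end{proof}

\subsection{Counting points}

Ordering the roots of $n$ gives a finite \'etale cover of $U$ by the complement of a reflection arrangement of type $A_{d-1}$ or $B_d$. Over $\Z[1/2]$, this complement has a smooth compactification whose boundary is a relative normal crossings divisor. By tame specialization, as in \cite[\S7]{EVW}, finite \'etale covers of $U$ over the Witt vectors of $\overline\F_q$ have the same cohomology over $\C$ and over $\overline\F_q$. In particular, the $X_\vartheta$ are the geometric components of $X_{\F_q}$.

\begin{lemma}\label{lem:trace}
Let $\vartheta$ be fixed by Frobenius. Let $Y\to U$ be a finite \'etale cover over $\Z[1/2p\ell]$, of degree at most $2^{d+1}$. If $X_\vartheta\times_UY\to Y$ is stable over $\C$, then
\[
\bigl|\,|(X_\vartheta\times_UY)(\F_q)|-|Y(\F_q)|\,\bigr|\le C^dq^{d-\delta d/2},
\]
where $C$ depends only on $p$ and $A$.
\end{lemma}
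\begin{proof}
Up to homotopy, $U(\C)$ is a covering of degree at most $(d+1)2^d$ of the configuration space of $d$ or $d+1$ points. That space is homotopy equivalent to a complex with at most $2^d$ cells, and $X\to U$ has degree at most $|A|^{pd}$. So the sum of the Betti numbers of $X_\vartheta\times_UY$ is at most $C^d$.

The compactly supported cohomology of $Y$ is a Frobenius stable summand of that of $X_\vartheta\times_UY$. By Poincar\'e duality, the complement vanishes in degrees at least $2d-\delta d$. By Deligne's theorem \cite{Deligne}, the Frobenius eigenvalues in degree $j$ have absolute value at most $q^{j/2}$. Now apply the trace formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}, and of Theorem \ref{thm:K} for squarefree $n$]
We have $|S_d|=q^d-q^{d-1}$. Also
\[
\sum_d|S'_d|z^d=\prod_P(1+2z^{\deg P}),
\]
where $P$ runs over the primes of $\F_q[t]$ that split in $\F_q[s]$. This is the zeta function $(1-qz)^{-1}$ of $\F_q[s]$, multiplied by an Euler product that converges absolutely for $|z|<q^{-1/2}$ and is positive at $z=1/q$. So in both cases $|U(\F_q)|\gg q^d$.

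Suppose that $q^{\delta/2}>C$. Lemma \ref{lem:trace} with $Y=U$ shows that $|X_\vartheta(\F_q)|/|U(\F_q)|\to1$ for every $\vartheta$ fixed by Frobenius. The other components contain no $\F_q$-points. The result follows from Lemmas \ref{lem:points} and \ref{lem:fixed}.
\end{proof}

\subsection{Prime radicands}

\begin{proof}[Proof of Theorem \ref{thm:K} for irreducible $n$]
Fix $\vartheta$ invariant under Frobenius, and let $r(n)$ be the number of $\F_q$-points of $X_\vartheta$ above $n$. Write $\boldsymbol\mu$ for the M\"obius function. For squarefree $n$ of degree $d$, the sum $\sum_{ab=n}\boldsymbol\mu(a)\deg a$ is $-d$ if $n$ is irreducible, and is $0$ otherwise. There are asymptotically $q^d/d$ irreducible $n$. So it suffices to show that
\begin{equation}\label{eq:mobius}
\sum_{\substack{\deg a=d_1,\ \deg b=d_2\\ ab\text{ squarefree}}}\boldsymbol\mu(a)\bigl(r(ab)-1\bigr)\ll C^dq^{d-\delta d/2}
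\qquad(d_1+d_2=d,\ d_1\ge1),
\end{equation}
where $a$ and $b$ are monic.

Let $Y_1\to U$ parameterize the factorizations $n=ab$, and let $Y_2\to Y_1$ be the double cover $z^2=\disc a$. By Pellet's formula, $(-1)^{d_1}\boldsymbol\mu(a)$ is the quadratic character of $\disc a$. Thus \eqref{eq:mobius} follows from Lemma \ref{lem:trace} for $Y_1$ and $Y_2$, once we check its hypothesis.

Let $\mathfrak r=\Z/2\Z\sqcup\{*\}$ be the rack in which $*$ acts trivially, while each element of $\Z/2\Z$ exchanges $0$ and $1$. Omit $*$ if $d_2=0$. Let $W$ be a component of $\CHur^{\mathfrak r}_{d_1,d_2}$. Each crossing of two strands of the first color changes the sum of the entries in $\Z/2\Z$ by $1$. So $W$ covers $Y_1(\C)$ and each component of $Y_2(\C)$. Pure braids act on tuples by translations, so the monodromy of $W$ factors through $\mathrm B_d/[\mathrm P_d,\mathrm P_d]$. By Lemma \ref{lem:stabilizer}, the space $X_W=X_\vartheta(\C)\times_{U(\C)}W$ is connected.

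Consequently $X_W$ is covered by a component $Z$ of $\CHur^{\mathfrak c_1\times\mathfrak r}_{d_1,d_2}$. The components of this product rack are $\mathfrak c_1\times\Z/2\Z$ and $\mathfrak c_1\times\{*\}$. The first acts transitively on each component, since the elements of $\mathfrak c_1$ have odd order. The quotient by the second is $\mathfrak r$.

By Theorem \ref{thm:LL}, the covering $Z\to Y_1(\C)$ is stable if $d_1\ge d/2$, and $Z\to W$ is stable if $d_2\ge d/2$. In either case the intermediate covering $X_W\to W$ is stable. By transfer, the same is true over every covering of $U(\C)$ dominated by $W$.
\end{proof}

\section{Heuristics for families of $\Gamma$-extensions}

Let $K$ be a number field and let $\ell\neq p$. Consider the family of $\Gamma$-extensions $F/K$ with prescribed completions at the infinite places and at the places ramified in $R$. Let $\cB^0(A)$ be the set of $B\in\cB(A)$ such that $q_B$ vanishes on the unramified classes in $H^1(K_v,N_A)$, for every exceptional $v$. By Lemma \ref{lem:local}, these are the forms whose reciprocity law puts no condition on the characters of $\Cl_{F/K}$. Following the principle of \cite{LS}, each of them should contribute equally to the moment.

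\begin{conjecture}\label{conj}
Order such a family by the norm of the product of the ramified primes, and let $u$ be the rank of $\OO_F^\times/\OO_K^\times$. For every finite abelian $\ell$-group $A$,
\[
\mathbb E\,|\Surj(\Cl_{F/K},A)|=\frac{|\cB^0(A)|}{|A|^u}.
\]
\end{conjecture}

Suppose there are no exceptional places. If $\mu(R)[2^\infty]=\{\pm1\}$ and $\ell=2$, then $\cB(A)$ is the group of symmetric forms with values in $\{\pm1\}$, and we recover \eqref{eq:SV}. This applies to the wild fields $\Q(\sqrt[p]n)$.

For pure cubic extensions of $\Q(\sqrt3)$, we have $u=2$, and $\cB(A)$ is the group of symmetric forms with values in $\mu_4$. The table compares the two predictions with the data of \cite[\S A.8]{SS}, which is divided into two types according to the ramification above $3$.

\begin{center}
\begin{tabular}{|c||c|c||c|c|}\hline
$A$&Observed (I)&Observed (II)&Conjecture \ref{conj}&\eqref{eq:SV}\\\hline
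$\Z/2$&0.4717&0.4876&1/2&1/2\\
$\Z/4$&0.2378&0.2469&1/4&1/8\\
$\Z/8$&0.0623&0.0672&1/16&1/32\\
$(\Z/2)^2$&0.4245&0.4344&1/2&1/2\\
$\Z/4\times\Z/2$&0.2125&0.2084&1/4&1/8\\
$(\Z/4)^2$&0.1955&0.2000&1/4&1/32\\
$(\Z/2)^3$&0.7188&0.5251&1&1\\\hline
\end{tabular}
\end{center}

\end{document}
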